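# A local-state cut-set bound for networks with in-block memory, and a new converse for the binary multiplying channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Kramer's cut-set bound for networks with in-block memory. The new bound implies the dependence-balance bounds of Hekstra–Willems and Gohari–Kramer and the two-way bound of Zhang–Berger–Schalkwijk, and it is strictly stronger than each. Its basic form can be approximated to any accuracy by finite convex programs. For Blackwell's binary multiplying channel we prove that the symmetric capacity is at most 0.63995 bits. The best previous bound, 0.64628, dates from 1989.

## 1. Setting and previous results

We use the model of Kramer [1] with finite alphabets. The nodes are $\mathcal K=\{1,\dots,K\}$. The channel has memory inside blocks of length $L$ and none across blocks.

Within a block, node $k$ has an input string $X_k$, an output string $Y_k$, and a *code function* $A_k$ that chooses each input from the earlier outputs of the block. Thus

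$$P(x_{\mathcal K},y_{\mathcal K}\mid a_{\mathcal K})=P(y_{\mathcal K}\|x_{\mathcal K})\prod_k \mathbf 1\{x_k=a_k(y_k)\},$$

where $P(y_{\mathcal K}\|x_{\mathcal K})$ is the causally conditioned channel law. For $L=1$ this is a discrete memoryless network, and $A_k=X_k$.

The messages $W_m$, $m\in\mathcal M$, are independent and uniform, with rates $R_m$. Each has one source and is decoded by at least one other node. Codes are deterministic and use a whole number of blocks. Let $R_k$ be the total rate originating at node $k$. Let $R(S)$ be the total rate of the messages with source in $S\subseteq\mathcal K$ and a decoder outside $S$. The subscript $-k$ means $\mathcal K\setminus\{k\}$.

**The cut-set bound** [1, Theorem 1]. For some joint law of the code functions,

$$L\,R(S)\le I(A_S;Y_{S^c}\mid A_{S^c})\qquad\text{for all }S.\tag{1}$$

**Dependence balance.** For general networks with $L=1$, the strongest refinement I know is that of Gohari and Kramer [6], which extends Hekstra and Willems [4]. For each auxiliary receiver $Z$ there is a variable $T$ such that

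$$R(S)\le I(X_S;Y_{S^c}Z\mid X_{S^c}T),\tag{2}$$

$$H(Z|T)+(\Lambda-1)H(Y_FZ\mid X_{\mathcal K}T)\le\sum_B\lambda_B\,H(Y_{F\setminus B}Z\mid X_{F\setminus B}T).\tag{3}$$

Here $F\subseteq\mathcal K$, and $B$ ranges over the nonempty proper subsets of $F$. The weights $\lambda_B\ge0$ satisfy $\sum_{B\ni k}\lambda_B=1$ for each $k\in F$, and $\Lambda=\sum_B\lambda_B\ge1$. Inequality (3) is the single-letter form of [6, Lemma 1], expanded into entropies. Several auxiliary receivers may be used with a common input law.

**Two-way channels.** For $K=2$ and $L=1$, there is a law $P(u_1,u_2)P(x_1|u_1)P(x_2|u_2)$ with

$$R_1\le\min\{H(X_1|U_1),\,I(X_1;Y_2|X_2U_2)\},\qquad R_2\le\min\{H(X_2|U_2),\,I(X_2;Y_1|X_1U_1)\},\tag{4}$$

up to closure. I credit this bound to Zhang, Berger and Schalkwijk [3]. I quote its form from memory, and the comparisons below refer to (4) as displayed.

**The benchmark.** The binary multiplying channel (BMC) has binary inputs and outputs $Y_1=Y_2=X_1X_2$. Its capacity has been open since Shannon [2]. The bounds on its symmetric capacity are:

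| Bound | Bits per channel use |
|---|---|
| Upper: cut-set bound [1, 2] | 0.69424 |
| Upper: Zhang–Berger–Schalkwijk [3] | 0.64891 |
| Upper: Hekstra–Willems [4] | 0.64628 |
| **Upper: this paper** | **0.63995** |
| Lower: Meeuwissen–Schalkwijk–Bloemen [9] | 0.63072 |

Tandon and Ulukus [5] showed that no binary adaptive parallel channel improves 0.64628 within the method of [4]. I know of no later improvement.

## 2. Results

Call functions $D_k=d_k(X_k,Y_k)$ *digests* if

$$P(y_{\mathcal K}\|x_{\mathcal K})=\Gamma(d_1,\dots,d_K)\prod_k f_k(x_k,y_k)\tag{5}$$

for some nonnegative functions $\Gamma$ and $f_k$. The trivial digests $D_k=(X_k,Y_k)$ always qualify. Coarser digests can only tighten the next bound.

**Theorem 1 (local-state cut-set bound).** Fix digests. The capacity region is contained in the closure $\mathcal O$ of the set of nonnegative rate tuples that satisfy

$$L\,R(S)\le I(A_S;Y_{S^c}\mid A_{S^c})-I(U_{S^c};Y_{S^c}\mid A_{S^c})\qquad\text{for all }S,\tag{6}$$

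$$L\,R_k\le I(A_k;D_k\mid U_k)\qquad\text{for all }k,\tag{7}$$

for some finite-valued $U_1,\dots,U_K$ with joint law

$$P(u_{\mathcal K})\prod_kP(a_k|u_k)\;P(x_{\mathcal K},y_{\mathcal K}|a_{\mathcal K}).\tag{8}$$

By the chain rule, the right side of (6) equals $I(A_S;Y_{S^c}\mid A_{S^c}U_{S^c})$.

Code functions can be dependent only through the local states $U_k$. The choice $U_k=A_k$ removes the penalty in (6) and recovers (1), but then (7) forces all rates to be zero.

The full bound also allows a finite set $\mathcal J$ of auxiliary receivers. Receiver $j$ has a finite output alphabet and a kernel $Q_j(z\mid d_{\mathcal K},\pi)$. As in [4], the kernel may depend on a distribution $\pi$ of $A_{\mathcal K}$. A *polymatroid* is a monotone submodular set function that vanishes on the empty set.

**Theorem 2 (full bound).** Fix digests and auxiliary receivers. For every achievable rate tuple and every $\varepsilon>0$, there are finite-valued $U_{\mathcal K},T_{\mathcal J}$ with joint law

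$$P(u_{\mathcal K},t_{\mathcal J})\prod_kP(a_k|u_k)\;P(x_{\mathcal K},y_{\mathcal K}|a_{\mathcal K})\prod_jQ_j\big(z_j\mid d_{\mathcal K},P_{A_{\mathcal K}|T_j=t_j}\big)\tag{9}$$

and a polymatroid $\rho$ on $\mathcal M\sqcup\mathcal K\sqcup\mathcal J$ such that the following hold for all $\mathcal M'\subseteq\mathcal M$, $B\subseteq\mathcal K$ and $C\subseteq\mathcal J$.

- **(a)** $\rho(\mathcal M')=L\sum_{m\in\mathcal M'}R_m$. The increment $\rho(\{k,m\})-\rho(\{k\})$ is $0$ if $k$ is the source of $m$, and at most $\varepsilon$ if $k$ decodes $m$.
- **(b)** $\rho(B\cup C)=L\sum_{k\in B}R_k+H(Y_BZ_C\mid A_BU_BT_C)$.
- **(c)** $\rho(\mathcal M\cup B\cup C)\ge L\sum_{m}R_m+H(Y_BZ_C\mid A_{\mathcal K}T_C)$.
- **(d)** $L\,R_k\le I(A_k;D_k\mid U_k)+\varepsilon$ for every $k$.

For $0<\eta\le1$, let $\mathrm{BMC}_\eta$ be the two-way channel whose common output is $X_1X_2$ with probability $\eta$ and an erasure otherwise. The case $\eta=1$ is Blackwell's channel.

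**Theorem 3.** For suitable digests, every rate pair in the region $\mathcal O$ of $\mathrm{BMC}_\eta$ satisfies

$$R_1+R_2\le1.2799\,\eta\ \text{ bits}.$$

In particular, the symmetric capacity of the BMC is at most $0.63995$.

This closes about 40% of the gap between the previous bounds. Section 5 proves that Theorem 2 implies (1)–(4) and is strictly stronger than each of the three earlier bounds. Section 6 treats computability, gives a capacity theorem, and gives a criterion for tightness of (1).

**Credit.** For $K=2$, $L=1$ and trivial digests, Theorem 1 reduces to (4). For $\eta=1$, the new part of Theorem 3 is therefore the evaluation, which keeps the coupling between $U_1$ and $U_2$ and covers auxiliary alphabets of every size. It shows that the figure 0.64891 can only correspond to a weaker bound than (4). Digests are motivated by the sufficient-statistic monotones of Wolf and Wullschleger [10]. Polymatroid constraints are standard in network coding [11].

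## 3. Proof of Theorems 1 and 2

Fix a code with $N$ blocks and small error probability. A second subscript $i$ denotes block $i$, and a superscript $i$ denotes blocks $1,\dots,i$. Let $W_{(k)}$ be the messages originating at node $k$. The *view* of node $k$ after $i$ blocks is

$$V_{k,i}=(W_{(k)},X_k^i,Y_k^i).$$

The code function $A_{k,i}$ used in block $i$ is a function of $V_{k,i-1}$.

Recursively generate $Z_{j,i}$ from $Q_j(\cdot\mid D_{\mathcal K,i},\pi)$, where $\pi$ is the conditional law of $A_{\mathcal K,i}$ given $Z_j^{i-1}$. This does not affect the code.

**Step 1: the views are independent given the digests.** By (5),

$$P(v_{\mathcal K,i},z_{\mathcal J}^i)=\Psi(d_{\mathcal K}^i,z_{\mathcal J}^i)\prod_k\alpha_k(v_{k,i}).$$

Here $\Psi$ collects the factors $\Gamma$ and $Q_j$. The function $\alpha_k$ collects the probability of node $k$'s messages, its factors $f_k$, and the indicator that its inputs agree with its encoder.

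Since $d_k^i$ is a function of $v_{k,i}$, conditioning on the digests restricts each view separately. Normalizing gives

$$P(v_{\mathcal K,i}\mid d_{\mathcal K}^i,z_{\mathcal J}^i)=\prod_kP(v_{k,i}\mid d_k^i).\tag{10}$$

**Step 2: reduction to one block.** Let $\tau$ be uniform on $\{1,\dots,N\}$ and independent of everything else. Put

$$U_k=(\tau,D_k^{\tau-1}),\qquad T_j=(\tau,Z_j^{\tau-1}),\qquad V_k=(\tau,V_{k,\tau-1}),$$

and let $A,X,Y,D,Z$ be the variables of block $\tau$. Both $A_k$ and $U_k$ are functions of $V_k$.

By (10) and the absence of memory across blocks, the joint law of these variables is (9) multiplied by $\prod_kP(v_k\mid a_k,u_k)$. This proves (9). It also gives, for every $B$, the Markov chain

$$V_B-(A_B,U_B)-(T_{\mathcal J},X_{\mathcal K},Y_{\mathcal K},Z_{\mathcal J}).\tag{11}$$

**Step 3: the polymatroid.** Associate $W_m$ with $m$, $V_{k,N}$ with $k$, and $Z_j^N$ with $j$. Define $\rho$ of a set as $1/N$ times the joint entropy of the associated variables. This is a polymatroid.

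Property (a) follows from independence of the messages and Fano's inequality, once the error probability is small enough.

For (b), the inputs of a node are determined by its messages and outputs. The chain rule therefore gives

$$\rho(B\cup C)=L\sum_{k\in B}R_k+\frac1N\sum_{i=1}^NH(Y_{B,i}Z_{C,i}\mid V_{B,i-1}Z_C^{i-1}).$$

The last term is $H(Y_BZ_C\mid V_BT_C)$. By (11), it equals $H(Y_BZ_C\mid A_BU_BT_C)$.

For (c), use the same expansion with all messages in the conditioning, and then condition additionally on $A_{\mathcal K,i}$. Given $A_{\mathcal K,i}$ and $Z_C^{i-1}$, the pair $(Y_{B,i},Z_{C,i})$ is independent of the messages and the rest of the past. This gives (c).

**Step 4: property (d).** Write

$$NLR_k=I(W_{(k)};D_k^N)+H(W_{(k)}\mid D_k^N).$$

By the chain rule and (11), the first term is

$$N\,I(W_{(k)};D_k\mid U_k)\le N\,I(V_k;D_k\mid U_k)=N\,I(A_k;D_k\mid U_k).$$

By (10) with $i=N$, the second term equals $H(W_{(k)}\mid D_k^N,V_{-k,N})$. Every message of node $k$ is decoded from some other node's view. By Fano's inequality, this term is at most $N\varepsilon$ for small enough error probability. This proves Theorem 2.

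**Step 5: cuts.** We use only (9) and (a)–(c). Put $B=S^c$ and add the messages to $B\cup C$ one at a time. By (a) and submodularity, message $m$ increases $\rho$ by

- $0$, if its source is in $B$;
- at most $\varepsilon$, if it is counted in $R(S)$;
- at most $LR_m$, otherwise.

Comparing (b) with (c) gives

$$\begin{aligned}L\,R(S)&\le H(Y_BZ_C\mid A_BU_BT_C)-H(Y_BZ_C\mid A_{\mathcal K}T_C)+|\mathcal M|\varepsilon\\&=I(A_S;Y_BZ_C\mid A_BU_BT_C)+|\mathcal M|\varepsilon.\end{aligned}\tag{12}$$

Take $C=\emptyset$ and lower every rate by $|\mathcal M|\varepsilon$, stopping at zero. The resulting tuple satisfies (6) and (7). Letting $\varepsilon\to0$ proves Theorem 1. ∎

## 4. Proof of Theorem 3

In this section we work in nats, with $h(x)=-x\ln x-(1-x)\ln(1-x)$. Let $\varphi$ be the piecewise linear function with these nodes:

| $x$ | 0 | 0.8 | 0.9 | 0.95 | 1 |
|---|---|---|---|---|---|
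| $\varphi(x)$ | 0 | 0.44 | 0.4728 | 0.4808 | 0.4828 |

Its slopes are $0.55,\ 0.328,\ 0.16,\ 0.04$. Hence $\varphi$ is concave and $\varphi(x)\le0.55x$.

**Lemma 4.** Let $M=0.4839$. For all $a,p\in[0,1]$,

$$\Phi(a,p):=a\,h(p)+\tfrac1{11}h(a)+(1-a)\varphi(p)-(1-p)\varphi(a)\le M.$$

### 4.1 Deduction of the theorem

Let $D_k$ be the erasure symbol when the output is erased, and $(X_k,Y_k)$ otherwise. These are digests, with $f_k=1$. For a law (8), define

$$a=P(X_1=1\mid U_1),\quad b=P(X_2=1\mid U_2),\quad p=E[b\mid U_1],\quad p'=E[a\mid U_2].$$

Given $U_1$, the inputs are independent with means $a$ and $p$. Node 1 sees $X_2$ when $X_1=1$ and there is no erasure, and otherwise learns nothing about it. The same holds with the nodes exchanged. So (6) and (7) read

$$R_2\le\eta E[a\,h(p)],\quad R_1\le\eta E[h(a)],\quad R_1\le\eta E[b\,h(p')],\quad R_2\le\eta E[h(b)].$$

Add these with weights $1,\frac1{11},1,\frac1{11}$ and apply Lemma 4 twice:

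$$\frac{12}{11\eta}(R_1+R_2)\le2M-E\big[(1-a)\varphi(p)-(1-p)\varphi(a)\big]-E\big[(1-b)\varphi(p')-(1-p')\varphi(b)\big].$$

Since $a$ is a function of $U_1$ and $\varphi$ is concave, Jensen's inequality given $U_1$ shows that the first expectation is at least

$$E\big[(1-a)\varphi(b)-(1-b)\varphi(a)\big].$$

Conditioning on $U_2$ shows that the second expectation is at least the negative of this quantity. Their sum is therefore nonnegative, and

$$R_1+R_2\le\tfrac{11}{6}M\eta=0.88715\,\eta\text{ nats}<1.2799\,\eta\text{ bits}.\qquad∎$$

### 4.2 Proof of Lemma 4

We use the standard identity

$$\max_{0\le x\le1}\{xu+(1-x)v+c\,h(x)\}=c\ln(e^{u/c}+e^{v/c}),\qquad c>0.\tag{13}$$

We also use the tangent bound $h(x)\le h_r(x):=-x\ln r-(1-x)\ln(1-r)$ for $0<r<1$.

**Case 1: $a\ge0.39$.** Put $s(a)=0.55(1-a)+\varphi(a)$. From $\varphi(p)\le0.55p$ we get

$$\Phi(a,p)\le a\,h(p)-(1-p)s(a)+0.55(1-a)+\tfrac1{11}h(a).$$

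Maximizing over $p$ by (13) gives

$$\Phi(a,p)\le g(a):=a\ln\big(1+e^{-s(a)/a}\big)+0.55(1-a)+\tfrac1{11}h(a).$$

The map $(a,s)\mapsto a\ln(1+e^{-s/a})$ is the perspective of a convex function, so it is jointly convex. Thus $g-h/11$ is convex on every interval $[x,y]$ on which $\varphi$ is linear. Since $h''(a)=-1/(a(1-a))$, the error bound for linear interpolation gives, on such an interval,

$$g\le\max\{g(x),g(y)\}+\delta,\qquad\delta=\frac{(y-x)^2}{88\min\{x(1-x),\,y(1-y)\}}.$$

In the table, $\delta$ and the last column refer to the interval from that row's node to the next.

| $x$ | $s(x)$ | $g(x)\le$ | $\delta\le$ | bound on interval |
|---|---|---|---|---|
| 0.39 | 0.55 | 0.48148 | 0.00058 | 0.48227 |
| 0.50 | 0.55 | 0.48169 | 0.00048 | 0.48349 |
| 0.60 | 0.55 | 0.48301 | 0.00013 | 0.48356 |
| 0.65 | 0.55 | 0.48343 | 0.00014 | 0.48357 |
| 0.70 | 0.55 | 0.48343 | 0.00016 | 0.48359 |
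| 0.75 | 0.55 | 0.48281 | 0.00018 | 0.48299 |
| 0.80 | 0.55 | 0.48138 | 0.00023 | 0.48290 |
| 0.85 | 0.5389 | 0.48267 | 0.00032 | 0.48299 |
| 0.90 | 0.5278 | 0.48264 | 0.00016 | 0.48365 |
| 0.93 | 0.5161 | 0.48349 | 0.00010 | 0.48359 |
| 0.95 | 0.5083 | 0.48349 | 0.00016 | 0.48385 |
| 0.97 | 0.4981 | 0.48369 | | see below |
| 1 | 0.4828 | 0.48061 | | |

On $[0.97,1]$, replace $h$ by $h_{0.97}$ in $g$. The resulting upper bound is convex. Its endpoint values are $g(0.97)\le0.48369$ and $g(1)-\frac1{11}\ln0.97\le0.48338$. Hence $g<M$ on $[0.39,1]$.

**Case 2: $a\le0.39$.** Now $\varphi(a)=0.55a$. For $0<p<0.8$,

$$\frac{\partial\Phi}{\partial p}=0.55-a\ln\frac p{1-p}\ge0.55-0.39\ln4>0.$$

So we may assume $p\ge0.8$. Write

$$\Phi(a,p)=(1-a)\varphi(p)+a\big[h(p)-0.55(1-p)\big]+\tfrac1{11}h(a).$$

By (13) in the variable $a$, it suffices to find, for each $p$, an $r$ with

$$e^{11(\varphi(p)-M)}+e^{11(h_r(p)-0.55(1-p)-M)}\le1.\tag{14}$$

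Use $r=0.84$ on $[0.8,0.9]$, and $r=0.94$ on $[0.9,0.95]$ and $[0.95,1]$. On each interval both exponents are affine in $p$. The left side of (14) is then convex, so only the endpoints need checking.

| $p$ | $r$ | first term $\le$ | second term $\le$ | sum $\le$ |
|---|---|---|---|---|
| 0.80 | 0.84 | 0.6170 | 0.3803 | 0.9973 |
| 0.90 | 0.84 | 0.8851 | 0.1124 | 0.9975 |
| 0.90 | 0.94 | 0.8851 | 0.1086 | 0.9937 |
| 0.95 | 0.94 | 0.9665 | 0.0324 | 0.9989 |
| 1 | 0.94 | 0.9880 | 0.0097 | 0.9977 |

This proves (14) and the lemma. ∎

## 5. Comparison with the earlier bounds

**Proposition 5.** Theorem 2 implies the cut-set bound (1), the dependence-balance bound (2)–(3), and the bound (4). For each of these there is a network on which Theorem 2 is strictly stronger. For (2)–(3) this holds whatever auxiliary receivers are used, and the ratio of the sum-rate bounds can be arbitrarily large.

*Proof.* **The bounds (1) and (4).** Step 5 derives Theorem 1 from Theorem 2. Theorem 1 implies (1) by (6), and with trivial digests it specializes to (4). Theorem 3 shows strictness over (1).

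For strictness over (4), consider $\mathrm{BMC}_\eta$ with the following mixture.

- With probability $t$, the inputs $(1,1),(1,0),(0,1)$ have probabilities $0.44,0.28,0.28$, and $U_k=X_k$.
- With probability $1-t$, the inputs are independent with mean $0.69$, and $U_1=U_2=*$.

This law has the form required in (4). In bits, both mutual informations in (4) are at least $\eta\,[0.6941t+0.6162(1-t)]$, and both entropies are at least $0.8931(1-t)$.

For $\eta=\frac12$ and $t=0.6$, the bound (4) therefore allows $(0.33,0.33)$. Theorem 3 excludes even $(0.32,0.32)$.

**Theorem 2 implies (2)–(3).** Take $L=1$, trivial digests, and the given auxiliary receivers. Fix one receiver $j$ and write $Z=Z_j$, $T=T_j$. Dropping $U_B$ from the first line of (12) gives (2), up to the vanishing slack.

By (b), the function $\sigma(B)=H(Y_BZ\mid X_BU_BT)$ is submodular. We apply the usual fractional-partition argument [14]. For $k\in F$, put

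$$\Delta_k=\sigma(F\cap\{1,\dots,k\})-\sigma(F\cap\{1,\dots,k-1\}).$$

Submodularity gives $\sigma(F)-\sigma(F\setminus B)\le\sum_{k\in B}\Delta_k$. Multiply by $\lambda_B$ and sum. The right side telescopes to $\sigma(F)-\sigma(\emptyset)$, so

$$\sigma(\emptyset)+(\Lambda-1)\sigma(F)\le\sum_B\lambda_B\,\sigma(F\setminus B).$$

Now $\sigma(\emptyset)=H(Z|T)$ and $\sigma(F)\ge H(Y_FZ\mid X_{\mathcal K}T)$. Dropping the $U$'s on the right gives (3).

**Strictness over (2)–(3).** Suppose the inputs are independent and $T$ is constant. Then

$$H(Y_BZ\mid X_B)=H(X_BY_BZ)-\sum_{k\in B}H(X_k)$$

is submodular in $B$, so (3) holds for every $Z$ by the argument just given. Thus (2)–(3) allow every tuple that satisfies (1) with independent inputs.

Consider transmitters $1,\dots,n$ with binary inputs and no outputs, and receivers $1',\dots,n'$ with no inputs. Receiver $i'$ observes $X_i\oplus\dots\oplus X_n$ and decodes the message $m_i$ of transmitter $i$.

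With independent uniform inputs, the value of a cut is the rank of its transfer matrix. The pairs $(i,i')$ that the cut separates give a unit triangular submatrix. Hence (1), and therefore (2)–(3), allow $(1,\dots,1)$.

Now apply Theorem 2 with no auxiliary receivers, and put $B_i=\{1,\dots,i,1',\dots,i'\}$.

- By (b), $\rho(\{1'\})\le1$.
- By (a) and (b), $\rho(\{i,m_i\})=\rho(\{i\})=R_i=\rho(\{m_i\})$. So adding $i$ to a set that contains $i'$ increases $\rho$ by at most $\varepsilon$.
- Since $Y_{(i+1)'}=Y_{i'}\oplus X_i$, (b) gives $\rho(B_i\cup\{(i+1)'\})\le\rho(B_i)$.

Therefore $\sum_iR_i\le\rho(B_n)\le1+n\varepsilon$. The new bound gives sum rate $1$, whereas (2)–(3) allow $n$. ∎

The sum capacity in the last example is classical (compare [12]). The example serves only to separate the general bounds.

## 6. Further consequences

### 6.1 Computability

Let $\mathcal O_\nu$ be the region (6)–(8) in which $U_k$ ranges over the distributions of $A_k$ whose probabilities are multiples of $1/\nu$, and $P(a_k|u_k)=u_k(a_k)$.

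**Proposition 6.** We have $\mathcal O_\nu\subseteq\mathcal O$, and every point of $\mathcal O$ is within $O(\nu^{-1}\log\nu)$ of $\mathcal O_\nu$ in each coordinate. In $\mathcal O_\nu$, the right sides of (6) and (7) are concave in the only free distribution, $P(u_{\mathcal K})$.

*Proof.* With $B=S^c$, the right sides are

$$H(Y_B\mid A_BU_B)-H(Y_B\mid A_{\mathcal K})\qquad\text{and}\qquad H(A_k\mid U_k)-H(A_k\mid D_kU_k).$$

Round every $P(\cdot|u_k)$ to the grid. The joint law moves by $\gamma=O(1/\nu)$ in $\ell_1$ distance. By [13], for $\gamma<1$ a conditional entropy of a variable with $d$ values changes by at most $4\gamma\log d+2h(\gamma)$, whatever the conditioning alphabet. So each right side changes by $O(\nu^{-1}\log\nu)$.

Next merge the values of $U_k$ that have the same rounded distribution. This preserves (8) and cannot decrease the first expression.

By (5), $P(d_{\mathcal K}|a_{\mathcal K})=\Gamma(d_{\mathcal K})\prod_kF_k(a_k,d_k)$ for fixed functions $F_k$. Hence

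$$P(a_k\mid d_k,u_k)\propto P(a_k|u_k)F_k(a_k,d_k).$$

This depends on $u_k$ only through $P(\cdot|u_k)$, so merging leaves the second expression unchanged.

On the grid, the joint law is linear in $P(u_{\mathcal K})$. The first expression is then concave, and the displayed formula shows that the second is linear. ∎

### 6.2 A capacity theorem

**Corollary 7.** Suppose a two-way channel with in-block memory has digests for which $D_1$ is determined by $(X_2,Y_2)$. Its capacity region is the closed convex hull of the pairs satisfying

$$LR_1\le I(A_1;Y_2|A_2),\qquad LR_2\le I(A_2;Y_1|A_1)$$

for some *independent* $A_1,A_2$.

*Proof.* Achievability is Shannon's inner bound [2], applied to the memoryless block channel with inputs $A_1,A_2$.

For the converse, $A_1$ and $A_2$ are independent given $U_1$. By (7),

$$LR_1\le I(A_1;D_1|U_1)\le I(A_1;A_2Y_2|U_1)=I(A_1;Y_2|A_2U_1).$$

By (6), $LR_2\le I(A_2;Y_1|A_1U_1)$. So $U_1$ acts as a time-sharing variable. ∎

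Results of this type for $L=1$ and a common output are due to [4].

### 6.3 When the cut-set bound can be tight

Let $L=1$. Call node $k$ *identifiable* if, for every $x_{-k}$, the output laws $P_{Y_{-k}|x_k,x_{-k}}$ indexed by $x_k$ are linearly independent.

**Corollary 8.** For every point of the capacity region there is an input law $P$ that satisfies (1) and has the following property. If $k$ is identifiable and $R_k=I(X_k;Y_{-k}|X_{-k})$, then

$$\sum_{j\ne k}R_j\le H(X_{-k}\mid G_k),\qquad\text{where }G_k=P_{X_k|X_{-k}}(\cdot\mid X_{-k}).$$

*Proof.* Use Theorem 1 with trivial digests. Choose laws $P_\ell$ of the form (8) whose rate tuples tend to the given point and whose input marginals converge to some $P$. Then $P$ satisfies (1). Regard $G_k$ as a fixed function of $X_{-k}$, defined arbitrarily off the support of $P$.

Equality in the cut $\{k\}$ forces the penalty $I_\ell(U_{-k};Y_{-k}|X_{-k})$ to tend to zero. Pinsker's inequality and linear independence then give

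$$E_\ell\big\|P_\ell(X_k=\cdot\mid U_{-k},X_{-k})-P_\ell(X_k=\cdot\mid X_{-k})\big\|_1\to0.$$

By (8), the first distribution depends only on $U_{-k}$. The second converges to $G_k$ on the support of $P$, and this support has probability tending to one.

Since $G_k$ takes finitely many values, it can be estimated from $U_{-k}$ with vanishing error probability. Hence $H_\ell(G_k|U_{-k})\to0$. Finally, by (7) and (8),

$$\sum_{j\ne k}R_j-o(1)\le\sum_{j\ne k}H_\ell(X_j|U_j)=H_\ell(X_{-k}|U_{-k})\le H_\ell(X_{-k}|G_k)+o(1).\qquad∎$$

**Corollary 9.** Consider a binary-input two-way channel in which each node's input affects the law of the other node's output, whichever input the other node uses. Let $\mu_1,\mu_2>0$. A point that maximizes $\mu_1R_1+\mu_2R_2$ over the cut-set region lies in the capacity region if and only if independent inputs attain it.

*Proof.* The "if" direction is Shannon's inner bound. Conversely, both nodes are identifiable, and by maximality both cuts are tight for the law $P$ of Corollary 8. If $P$ were not a product law, $G_1$ would determine $X_2$ and $G_2$ would determine $X_1$. This would force $R_1=R_2=0$, whereas the maximum is positive. ∎

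Sufficient conditions for Shannon's two bounds to coincide are given in [15]. For this class of channels, Corollary 9 shows that the cut-set bound is tight at such a point only when they do coincide there.

## 7. Limitations

The capacity of the BMC remains open. The mixture in Section 5 with $\eta=1$ and $t=0.285$ shows that (4) allows $(0.638,0.638)$. A better certificate in Section 4 could therefore gain less than $0.002$ bits.

Proposition 6 covers Theorem 1 only. I also do not claim that Theorem 2 implies the bounds of [7, 8], which are specific to relay and diamond channels.
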